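# Topological eigenstates are exponentially rare in a disordered dimerized array of Rydberg atoms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Exact diagonalization has suggested that a dipolar XY chain with dimerized, randomly displaced sites hosts an extensive fraction of symmetry protected topological (SPT) eigenstates alongside glassy ones. We prove that this fraction is exponentially small in the length $L$. The result holds for every disorder realization and does not assume localization. It applies whether SPT states are recognized by short-range correlations, by string order, or by an area law without spin-glass order. For short-range correlated states we find the asymptotically optimal rate and extend the exponential bound to every nonzero temperature. We also prove that, apart from a vanishing fraction of the spectrum, area-law eigenstates have an Edwards–Anderson susceptibility growing as a power of $L$. Finally, at strong dimerization a fraction $L/[2(L-1)]$ of the eigenstates has the "topological" value 2 of the disconnected entropy. This diagnostic therefore counts mostly states that are not SPT states.

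## I. Introduction

Many-body localization can give highly excited states the area-law entanglement of ground states. Such states may then carry quantum order, including SPT order [1,2]. Rydberg tweezer arrays are a natural place to test this idea, since a dimerized dipolar chain has an experimentally observed SPT ground state [3].

The symmetry of that chain makes the question delicate. Vasseur *et al.* [4] argued, by renormalization and numerics, that random-bond chains with a conserved magnetization and a spin flip either thermalize or become spin glasses. Potter and Vasseur [5] excluded symmetric localization for non-Abelian groups, assuming a complete set of local integrals of motion (see [6] for SU(2)). These arguments describe generic eigenstates or fully localized spectra. They do not bound the size of an exceptional set of states.

Prodius, Aramthottil and Zakrzewski [7] recently proposed that such a set exists in the dimerized chain with positional disorder. They found that many eigenstates have a nonzero integer disconnected entropy and weak $zz$ correlations. Extrapolating from $L\le18$, they argued for an extensive fraction of SPT states. They left open whether the whole spectrum eventually becomes glassy.

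In this work we show that the fraction of SPT states is exponentially small. We also show that weakly entangled states with bounded spin-glass susceptibility are exponentially rare. The proofs count orthogonal states and need no integrals of motion.

Counting has been used before to show that translation-invariant sectors are not spanned by short-range entangled states [8]. Entanglement enforced by non-Abelian symmetry in maximally mixed states was studied in [9]. Our first counting step is a form of Justesen's entropy bound for dc-free codes [10], and we claim no novelty for that classical inequality. The absence of suppressed number fluctuations in classical Gibbs states goes back to Ginibre [11]. To our knowledge, the eigenstate theorems below are new.

Section II introduces the model. Section III counts short-range correlated states, and Section IV treats spin-glass order. Section V analyzes strong dimerization and the disconnected entropy. Section VI collects the consequences for SPT order, and Section VII concludes. The appendices contain the optimality construction and extensions.

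## II. The model

Following [7], we take an open chain of even length $L\ge6$ with

$$
H=\sum_{i<j}J_{ij}b_{ij},\qquad b_{ij}=s_i^xs_j^x+s_i^ys_j^y,\qquad J_{ij}=\frac{J}{|r_i-r_j|^3},
\tag{1}
$$

$$
r_i=\Big(i+\frac{\delta(-1)^{i+1}-1}{2}\Big)a+iD_{rb}+W_i .
\tag{2}
$$

The $W_i$ are independent and uniform in $[-W,W]$, with $W<a(1-|\delta|)/2$. Neighboring atoms are at least $D_{rb}$ apart, so

$$
g=\max_i\sum_{j\ne i}\|J_{ij}b_{ij}\|\le J\zeta(3)/D_{rb}^3 .
$$

Write $\sigma_j=2s_j^z$. The Hamiltonian commutes with $\sum_j\sigma_j$, with the flip $X=\prod_j2s_j^x$, and with complex conjugation. We call a state *neutral* if $\sum_j\sigma_j=0$.

As in [7], fractions of the spectrum refer to the neutral sector with $X=1$. Its dimension is $\frac12\binom{L}{L/2}\ge2^L/\sqrt{8L}$. A family of at most $2^Le^{-y}$ states therefore forms a fraction at most $\sqrt{8L}\,e^{-y}$.

In this sector $\langle\sigma_j\rangle=0$, so $C_{ij}=\langle\sigma_i\sigma_j\rangle$ is the connected correlation. For a set $A$ let $q_A=\sum_{j\in A}\sigma_j$, and define the *height* $h(x)=\sum_{j\le x}\sigma_j$. Neutrality gives $h(0)=h(L)=0$, so we may regard positions as points of a ring.

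We characterize a neutral state $\psi$ by three numbers. The first is

$$
v(\psi)=\frac1L\sum_{x=1}^{L}\langle h(x)^2\rangle
=-\frac1L\sum_{x=1}^{L}\;\sum_{i\le x<j}C_{ij}.
\tag{3}
$$

Suppose $|C_{ij}|\le A_0|i-j|_L^{-\alpha}$ for $i\neq j$, where $\alpha>2$ and $|\cdot|_L$ is the ring distance. At most $2r$ pairs at distance $r$ enter the inner sum, so $v(\psi)\le2A_0\zeta(\alpha-1)$. The ring distance allows the two edge spins to be entangled. In particular, $v$ is bounded for every state obtained from a product of dimer Bell pairs by a symmetric circuit of fixed depth.

The second number is the Edwards–Anderson susceptibility [12],

$$
\chi(\psi)=\frac1L\sum_{i,j}C_{ij}^2\ \ge1 .
\tag{4}
$$

The single-state version of $\chi_{EA}$ in [7] is $(\chi-1)/16$.

The third is $\bar S(\psi)$, the entanglement entropy of $\{1,\dots,x\}$ in bits, averaged over $x=1,\dots,L$. Unless stated otherwise, other entropies use natural logarithms.

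## III. Statistical analysis of eigenstates

Take $N$ orthonormal neutral states $\psi_\nu$ and set

$$
p(\sigma)=\frac1N\sum_\nu|\langle\sigma|\psi_\nu\rangle|^2,\qquad \Delta=L\ln2-\ln N .
$$

Let $u$ be the uniform distribution on $\{\pm1\}^L$. Let $D_A$ be the relative entropy of $p$ with respect to $u$, both restricted to the sites in $A$.

Bessel's inequality gives $p(\sigma)\le1/N$, so $p$ has entropy at least $\ln N$. By subadditivity of entropy, disjoint sets $A_1,A_2,\dots$ satisfy

$$
\sum_kD_{A_k}\le\Delta .
\tag{5}
$$

We also use the variational inequality for relative entropy. For any function $f$ of the spins in $A$,

$$
D_A\ge\mathbb E_pf-\ln\mathbb E_ue^f .
\tag{6}
$$

**Theorem 1.** *If $N$ orthonormal neutral states have $v(\psi)\le v$, then*

$$
N\le2^L\exp\Big(-\frac{L}{8v}\Big).
\tag{7}
$$

*Proof.* For $0\le x<L$ let $m_x=\mathbb E_p[\sigma_{x+1}\mid\sigma_1,\dots,\sigma_x]$. Summing the identity $h(x+1)^2-h(x)^2=1+2h(x)\sigma_{x+1}$ gives

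$$
\sum_x\mathbb E_p[h(x)m_x]=-L/2 .
$$

By the Cauchy–Schwarz inequality, $L^2/4\le Lv\sum_x\mathbb E_pm_x^2$.

A spin with mean $m$ has entropy $\ln2-\varphi(m)$, where

$$
\varphi(m)=\sum_{k\ge1}\frac{m^{2k}}{2k(2k-1)}\ge\frac{m^2}{2}.
$$

The chain rule for entropy now gives $\Delta\ge\sum_x\mathbb E_p\varphi(m_x)\ge L/(8v)$. ∎

The constant $1/8$ is optimal as $v\to\infty$, even among states in the nontrivial SPT phase (Appendix A).

Theorem 1 is dominated by the middle of the spectrum. It does not exclude SPT states being typical at low energy density. The next result excludes this too.

**Theorem 2.** *Fix any real $\beta$ and an orthonormal eigenbasis of the neutral sector of $H$. Let $Z_0$ be the partition function of this sector, and let $Z_v$ be the contribution of eigenstates with $v(\psi)\le v$. There is an absolute constant $C$ such that*

$$
\frac{Z_v}{Z_0}\le e^{-\lfloor L/\Lambda_\beta\rfloor},\qquad
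\Lambda_\beta=\exp\big[C\sqrt v\,(1+|\beta|g)\big].
\tag{8}
$$

The idea is to move charge over a random distance. This costs a bounded energy. When $v$ is bounded, the distance can be read off from the height, so the entropy gained is arbitrarily large.

*Proof.* We may assume $Z_v>0$. Then $v\ge1/2$, because $|h(x)|\geq1$ at odd $x$. Let $\rho$ be the normalized Gibbs mixture of the selected states. Its von Neumann entropy $\mathcal S$ satisfies

$$
\ln Z_v=\mathcal S(\rho)-\beta\operatorname{Tr}H\rho .
$$

Set

$$
n=\lceil36\sqrt v\,\rceil,\qquad m=\big\lceil e^{4+8n(1+|\beta|g)}\big\rceil,\qquad B=\Big\lfloor\frac{L}{(m+1)n}\Big\rfloor .
$$

There is nothing to prove if $B=0$. Otherwise place $B$ consecutive blocks on the ring, starting at a uniformly random site. Divide each block into cells $0,\dots,m$ of $n$ sites.

*Step 1: the operation.* In each block choose $j\in\{1,\dots,m\}$ independently and uniformly. Measure $\sigma$ on cells $0$ and $j$, and rearrange those $2n$ spins so that the up spins come first. This channel preserves neutrality. A subsequent measurement of all spins has the same distribution as sampling $\sigma$ from $\rho$ and then rearranging it.

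Let $q_k$ be the original charge of cell $k$. The new charge of cell $0$ is $n+\min(q_0+q_j,0)$. Hence the partial sum $Y_k=q_0+\dots+q_k$ is unchanged for $k\ge j$. For $k<j$ it increases by

$$
s=n+\min(q_j,-q_0).
$$

*Step 2: recovering $j$.* Let $y_k$ be the original height at the right end of cell $k$, and let $y_{-1}$ be the height at the left end of the block. Call $k$ *bad* if $|y_k|\ge n/8$. Because the starting site is uniform, each index is bad with probability at most $64v/n^2$.

Call $j$ *safe* if every interval in $\{0,\dots,m\}$ that starts at $j$, or ends at $j-1$, has fewer than half of its indices bad. Suppose $n_{\rm bad}$ indices in $\{0,\dots,m\}$ are bad. The starting points of intervals that are at least half bad can be covered greedily, from the left, by disjoint intervals of the same kind. These have total length at most $2n_{\rm bad}$. The same holds for endpoints, so at most $4n_{\rm bad}$ values of $j$ are unsafe.

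Suppose $j$ is safe and neither $-1$ nor $0$ is bad. Then $|q_0|,|q_j|<n/4$, so $s>3n/4$. Put $z_k=1$ if the new partial sum exceeds $n/2$, and $z_k=-1$ otherwise. At every index that is not bad, $z_k=1$ exactly when $k<j$. Safety therefore makes $j$ the unique maximizer of $\sum_{k<j'}z_k$ over $j'\in\{1,\dots,m\}$.

This decoding rule fails with probability at most

$$
\Big(2+\frac{4(m+1)}m\Big)\frac{64v}{n^2}\le\frac{640v}{n^2}<\frac12 .
$$

Fix a starting site for which the failure probability, averaged over blocks, is at most $1/2$. The choices in different blocks are independent. Fano's inequality then shows that the mutual information between the list $\mathbf j$ of choices and the final spin configuration is at least $B(\frac12\ln m-\ln2)$.

*Step 3: the free energy.* Let $\rho_{\mathbf j}$ be the output of the channel and $\rho'$ its average over $\mathbf j$. By Holevo's bound,

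$$
\mathcal S(\rho')\ge\mathbb E\,\mathcal S(\rho_{\mathbf j})+B\big(\tfrac12\ln m-\ln2\big).
$$

The states $\rho$ and $\rho_{\mathbf j}$ agree outside $2nB$ sites. By subadditivity and the Araki–Lieb inequality, their entropies differ by at most $4nB\ln2$. Their energies differ by at most $4nBg$.

The Gibbs variational principle, applied to the neutral state $\rho'$, gives

$$
\ln Z_0-\ln Z_v\ge B\Big[\tfrac12\ln m-\ln2-4n(\ln2+|\beta|g)\Big]\ge B .
$$

Finally, $(m+1)n\le\Lambda_\beta$ for a suitable absolute $C$. ∎

Restricting to $X=1$ changes (8) by at most a factor $1+e^{2|\beta|g}$. Indeed, $\sigma_1$ exchanges the two parity sectors, and $\|\sigma_1H\sigma_1-H\|\le2g$.

## IV. Spin-glass character of weakly entangled states

The renormalization picture of [7] includes exchanges between distant dimers. Such states can have large $v$ while both their entanglement and their susceptibility stay small. They require a different argument.

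**Theorem 3.** *There is an absolute constant $C$ with the following property. Let $S\ge0$ and $K\ge1$. If $N$ orthonormal neutral states have $\bar S(\psi)\le S$ and $\chi(\psi)\le K$, then*

$$
N\le2^Le^{-L/\Lambda},\qquad \Lambda=(2K)^{\exp[C(S+1)]}.
\tag{9}
$$

We compare two independent measurements of the same state. Low entanglement forces their heights to follow each other on some length scale. On that scale, either the state is glassy or its block charges are atypical.

*Proof.* If $L<\Lambda$, the claim follows from $N\le\binom L{L/2}\le2^L/e$. Assume $L\ge\Lambda$.

*Step 1: two replicas.* Choose a state uniformly from the family, and draw $\sigma$ and $\sigma'$ independently from its Born distribution. Independently choose a uniform site $x$ of the ring. Let $d=h-h'$ be the difference of the two heights, and set

$$
G(r)=\mathbb P(|d(x)|\le r).
$$

The reduced density matrix of $\{1,\dots,x\}$ is block diagonal in $h(x)$. So the entropy of $h(x)$ in bits is at most the entanglement entropy $S_x$. For a fixed state and site, two samples of $h(x)$ therefore coincide with probability at least $2^{-S_x}$. Jensen's inequality gives $G(0)\ge2^{-S}$.

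*Step 2: choosing a scale.* Let $\varepsilon=2^{-13}$ and $\mu=\lceil A_1K4^S\rceil$, where $A_1>1024$ is a large absolute constant. For an integer $r\ge1$ define

$$
\ell=1024r^2,\qquad m=\mu\ell,\qquad w=m\ell,\qquad r^+=r+2w .
$$

Start at $r_0=1$ and put $r_{t+1}=r_t^+$. Since $r^+\le2^{22}\mu r^4$, we have $r_t\le(2^{22}\mu)^{4^t}$.

The function $G$ is nondecreasing and takes values in $[2^{-S},1]$. Hence there is $t\le S\ln2/\ln(1+\varepsilon)$ such that $r=r_t$ satisfies

$$
G(r^+)\le(1+\varepsilon)G(r).
\tag{10}
$$

Fix this $r$ and abbreviate $G=G(r)$. If $C$ is large enough, then $2w\le r_{t+1}\le\Lambda\le L$.

*Step 3: the replicas stay close.* Divide the window $I=\{x+1,\dots,x+w\}$ into $m$ blocks of length $\ell$. Denote their charges in the two replicas by $q_k$ and $q_k'$.

Let $E$ be the event $|d(x)|\le r$. On $E$ we have $|d|\le r^+$ throughout the window. Since $x+k\ell$ is also uniform, (10) implies

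$$
\mathbb P\big(E,\ |d(x+k\ell)|>r\big)\le G(r^+)-G(r)\le\varepsilon G .
$$

Call a block *bad* if $|d|>r$ at either of its ends. By Markov's inequality, the probability that $E$ occurs and more than $8\varepsilon m$ blocks are bad is at most $G/4$. Every block that is not bad has $|q_k-q_k'|\le2r$.

*Step 4: typical block charges would make the state glassy.* Call $\sigma$ *typical* on $I$ if

$$
\sum_k|q_k|\ge\tfrac12m\sqrt\ell\qquad\text{and}\qquad\sum_kq_k^2\le4m\ell .
$$

We claim that

$$
\mathbb P(\sigma\text{ is not typical on }I)>G/4 .
\tag{11}
$$

Suppose not. Then, with probability at least $G/2$, the configuration $\sigma$ is typical and at most $8\varepsilon m$ blocks are bad.

Consider $Y=\sum_k\operatorname{sgn}(q_k')\,q_k$, with $\operatorname{sgn}0=1$. A block that is not bad contributes at least $|q_k|-4r$. A bad block contributes at least $-|q_k|$. On the event just described, the Cauchy–Schwarz inequality gives

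$$
Y\ge\tfrac12m\sqrt\ell-4rm-2\sqrt{8\varepsilon m\cdot4m\ell}=\tfrac14m\sqrt\ell .
$$

Thus $\mathbb EY^2\ge Gm^2\ell/32$.

For an upper bound, condition on the state, on $x$ and on $\sigma'$. Then $Y=\sum_{i\in I}a_i\sigma_i$ with fixed signs $a_i$. Its conditional second moment is

$$
\sum_{i,j\in I}a_ia_jC_{ij}\le w\Big(\sum_{i,j\in I}C_{ij}^2\Big)^{1/2}.
$$

Any pair of sites lies in $I$ with probability at most $w/L$. The sum under the root therefore has mean at most $wK$, and $\mathbb EY^2\le w^{3/2}K^{1/2}$.

The two bounds give $m\le1024K\ell/G^2\le1024K4^S\ell$. This contradicts $m=\mu\ell$ and proves (11).

*Step 5: atypical charges cost entropy.* Under $u$, the variables $q_k/\sqrt\ell$ are independent and uniformly sub-Gaussian. They have variance 1 and fourth moment at most 3, so their mean absolute value is at least $1/\sqrt3>1/2$. Bernstein's inequality bounds the $u$-probability of being atypical by $e^{-cm}$. Here $c>0$ is absolute, provided $A_1$ is large.

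Apply (6) with $f$ equal to $cm$ on atypical configurations and zero elsewhere. Averaging over $x$ and using (11), we obtain

$$
\mathbb E_xD_I\ge cm\,2^{-S}/4-\ln2\ge1
$$

for large $A_1$.

The ring holds $\lfloor L/w\rfloor\ge L/(2w)$ disjoint windows. Averaging (5) over their rotations gives $\Delta\ge L/(2w)\ge L/\Lambda$. ∎

Theorem 3 has two consequences.

1. **An area law forces a divergent susceptibility.** Put $\gamma=\frac12e^{-C(S+1)}$. For large $L$, the eigenstates with $\bar S\le S$ and $\chi\le L^\gamma/2$ form a fraction at most $\sqrt{8L}\,e^{-\sqrt L}$. This is (9) with $\Lambda=\sqrt L$.
2. **Avoiding glassiness forces divergent entanglement.** If a fixed positive fraction of eigenstates has $\chi\le K$ and $\bar S\le S$, with $K$ fixed, then $S\ge C^{-1}\ln\ln L-O(1)$.

One might expect an area law to imply the stronger conclusion $\chi\propto L$. This does not follow from symmetry and entanglement alone.

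**Proposition.** *For $L=4^k$, $k\ge2$, the even neutral sector has an orthonormal basis with Schmidt rank at most 4 across every cut and mean susceptibility at most $2\sqrt L$.*

*Proof.* Use blocks of length $\ell=\sqrt L$. For a block charge $0<q<\ell$, join two configurations if their sets of down spins are disjoint. This Kneser graph is connected and vertex transitive. Its order is even, because $\ell$ is a power of two. Every connected vertex-transitive graph of even order has a perfect matching [13, Theorem 3.5.1].

Use the flipped matching for charge $-q$. At $q=0$, match each configuration with its flip. Matched configurations $\tau,\tau'$ agree on exactly $|q|$ sites. The vectors $(|\tau\rangle\pm|\tau'\rangle)/\sqrt2$ and the two polarized states form a block basis, which the flip permutes up to signs.

Form all neutral products $\Phi$ of block basis states. If all block charges vanish, $\Phi$ is an eigenstate of $X$. Otherwise replace the pair $\Phi,X\Phi$ by $(\Phi\pm X\Phi)/\sqrt2$. The two terms have disjoint supports in the $\sigma$ basis, so $C_{ij}$ is unchanged. The resulting states have Schmidt rank at most 4, and those with $X=1$ form the required basis.

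The correlation $C_{ij}$ vanishes unless $i,j$ are disagreeing sites of the same block, or both are agreeing sites. All sites of a polarized block count as agreeing. Hence

$$
\chi\le\ell+\frac1L\Big(\sum_b|q_b|\Big)^2\le\ell+\frac1\ell\sum_bq_b^2 .
$$

The sector average of $q_b^2$ is $\ell(L-\ell)/(L-1)\le\ell$. The mean of $\chi$ is thus at most $\ell+L/\ell$. ∎

A power law with exponent below one is therefore the correct form of consequence 1. We do not claim that our value of $\gamma$ is optimal.

## V. Strong-dimerization viewpoint

We now explain how a large fraction of states can nevertheless have a quantized disconnected entropy [14].

Split the bulk into $M=\{2,\dots,x_0\}$ and $M'=\{x_0+1,\dots,L-1\}$, where $x_0=L/2+(L/2\bmod2)$. Measured in bits, the diagnostic of [7] is

$$
S_2^D=S_{1M}+S_{ML}-S_{1ML}-S_M ,
$$

where the subscripts $1$ and $L$ denote the edge spins. For a pure state, $S_{ML}=S_{1M'}$ and $S_{1ML}=S_{M'}$. In our sector spin 1 is maximally mixed. In terms of mutual informations, it follows that

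$$
S_2^D=2-I(1{:}M)-I(1{:}M').
\tag{12}
$$

Thus $S_2^D=2$ says only that the edge spin is uncorrelated with each half of the bulk. It holds for an edge Bell pair multiplied by any bulk state, including a glassy one.

This is what happens in the model (1). At fixed $L$, $a$ and $J$, shrink the dimers by setting

$$
(1+\delta)a=t\,d_0,\qquad D_{rb}=t\,D_0,\qquad W_i=t\,\xi_i,\qquad t\to0 .
\tag{13}
$$

Here $d_0,D_0>0$, and the $\xi_i$ are independent and uniform in $[-W_0,W_0]$, with $0<W_0<d_0/2$.

**Theorem 4.** *For almost every $(\xi_i)$ and every $0<\epsilon\le1/(2L^2)$, the fraction of even neutral eigenstates with $S_2^D\ge2-\epsilon$ converges in the limit (13) to*

$$
\frac{L}{2(L-1)} .
\tag{14}
$$

*For larger $\epsilon$, the lower limit of the fraction is at least (14).*

*Proof.* Write $H=t^{-3}H_0+V(t)$, where

$$
H_0=J\sum_{k=1}^{L/2-1}\lambda_k^{-3}\,b_{2k,2k+1},\qquad \lambda_k=d_0+D_0+\xi_{2k+1}-\xi_{2k}.
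$$

The remainder $V(t)$ has a finite limit $V(0)$.

Each $b_{ij}$ has eigenvalues $\pm1/2$ on the Bell states $(|{\uparrow\downarrow}\rangle\pm|{\downarrow\uparrow}\rangle)/\sqrt2$, and eigenvalue $0$ on parallel spins. The $\lambda_k$ are independent and have continuous distributions. Almost surely, each eigenspace of $H_0$ therefore corresponds to a single pattern of dimer eigenvalues.

Let $P$ project onto such an eigenspace. Every term of $V$ other than the bond $(1,L)$ flips exactly one spin of some dimer, and so changes the pattern. Consequently,

$$
PV(0)P=J(La)^{-3}\,b_{1L}P .
\tag{15}
$$

Every sequence $t\to0$ has a subsequence along which the whole eigenbasis converges. Let $\psi_t\to\psi$ be one of its vectors, with energy $E_t$. Since $t^3H\to H_0$, we have $H_0\psi=e\psi$ for some $e$. Projecting the eigenvalue equation onto this eigenspace gives

$$
PV(t)\psi_t=(E_t-t^{-3}e)P\psi_t .
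$$

Taking the limit and using (15), we find that $\psi$ is an eigenvector of $b_{1L}$.

If its eigenvalue is $\pm1/2$, the edges form a Bell pair and $S_2^D=2$.

If its eigenvalue is $0$, then $\sigma_1=\sigma_L$, and neutrality gives $\langle\sigma_1(q_M+q_{M'})\rangle=-2$. One of the two correlations has modulus at least 1. Since $\|q_M\|,\|q_{M'}\|\le L$, Pinsker's inequality bounds the corresponding mutual information below by $1/(2L^2\ln2)$. By (12), $S_2^D<2-1/(2L^2)$.

The number of limit vectors of the first kind is the dimension of the subspace $\sigma_1=-\sigma_L$ in our sector, namely $\binom{L-2}{L/2-1}$. Dividing by $\frac12\binom L{L/2}$ gives (14). Entropies are continuous, and the count is the same along every subsequence. ∎

Of the limit states in this proof, $2^{L/2-1}$ have no parallel dimer. These are products of Bell pairs in the nontrivial dimerization pattern. Genuine SPT eigenstates thus exist in exponentially large number in this limit, but these products form only a fraction of order $\sqrt L\,2^{-L/2}$.

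## VI. Implications for the SPT order

It remains to consider string order. The relevant string truncates the flip symmetry, since a $z$ string is nonzero even in a product state of $\sigma$ eigenstates. For an interval $A$, define

$$
\eta_A(\psi)=\sup_O\Big|\Big\langle O\prod_{j\in A}2s_j^x\Big\rangle\Big| .
$$

The supremum is over operators with $\|O\|\le1$ acting on at most $\kappa$ sites outside $A$. For a product of dimer Bell pairs, $\eta_A=1$ with $\kappa=2$.

**Theorem 5.** *Let $\eta>0$ and $\sqrt\ell\ge7(\kappa+1)/\eta$. Fix $B=\lfloor L/\ell\rfloor$ disjoint intervals of length $\ell$. Suppose that in each of $N$ orthonormal neutral states, the average of $\eta_A$ over these intervals is at least $\eta$. Then $N\le2^Le^{-\eta B}$.*

*Proof.* The string changes $q_A$ into $-q_A$, while $O$ changes the total charge by at most $2\kappa$. Only configurations with $|q_A|\le\kappa$ can therefore contribute to a matrix element between neutral states. If $\Pi_A$ projects onto these configurations, then

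$$
\eta_A(\psi)\le\langle\Pi_A\rangle .
\tag{16}
$$

Under $u$, the event $|q_A|\le\kappa$ has probability at most $(\kappa+1)/\sqrt\ell\le\eta/7$. Use (6) with $f=2\Pi_A$. Since $e^2-1<7$, we get $D_A\ge2\,\mathbb E_p\Pi_A-\eta$. Summing over the intervals and using (5) gives $\Delta\ge\eta B$. ∎

Even a single long string vanishes in almost all states. Averaging (16) over the sector, for an interval of length $L/2$, gives a hypergeometric probability of order $(\kappa+1)/\sqrt L$.

Theorems 1, 3 and 5 combine into our main statement.

**Corollary.** *Fix $v,S,K,\eta,\kappa$, and a length $\ell$ as in Theorem 5. There is $c>0$ such that, for all large $L$, all $\delta$ and $W$, and every disorder realization, at most a fraction $e^{-cL}$ of the eigenstates has any one of the following properties:*

- *short-range correlations, in the sense $v(\psi)\le v$;*
- *an area law without glassiness, $\bar S(\psi)\le S$ and $\chi(\psi)\le K$;*
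- *string order at least $\eta$, in the sense of Theorem 5.*

The constant $c$ does not depend on the couplings, so the corollary also holds throughout the limit (13). In that limit more than half of the eigenstates have $S_2^D\to2$. For large $L$, all but an exponentially small fraction of them have none of the three properties. A quantized $S_2^D$ is therefore not evidence of SPT order in the excited states of this model.

## VII. Conclusions

The disordered dimerized Rydberg chain does not host an extensive fraction of SPT eigenstates. States with short-range correlations, with string order, or with low entanglement and bounded susceptibility are all exponentially rare. Short-range correlated states also have exponentially small Gibbs weight at every nonzero temperature.

We have also answered the spin-glass question of [7] at the level of the susceptibility. No finite fraction of the spectrum can keep both an area law and a bounded $\chi$.

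These results change the interpretation of the data in [7] without contradicting them. Our bounds are asymptotic and are not restrictive at $L\le18$. Theorem 4 shows that a large fraction with $S_2^D=2$ is expected at strong dimerization and fixed size.

Three questions remain open. We have not determined the $L\to\infty$ limit of the fractions with integer $S_2^D$ at fixed couplings, although the corollary does not depend on it. We have not shown that the chain is localized. If it is, proving $\chi\propto L$ will require more information about the Hamiltonian, as the proposition in Section IV shows.

## Appendix A: Optimality of the rate in Theorem 1

For an integer $R\ge1$, consider the Ehrenfest walk on $\{-R,\dots,R\}$. From height $h$ it steps up with probability $(1-h/R)/2$ and down otherwise. In the stationary state $h+R$ is binomial with parameters $2R$ and $1/2$. Hence $\mathbb Eh^2=R/2$ and $\mathbb Eh^4\le3R^2/4$.

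Since $\varphi(m)\le m^2/2+m^4$, the entropy per step is at least

$$
\ln2-\frac1{4R}-\frac3{4R^2}.
$$

Take a large even $\ell$. Start the walk at zero, run it for $\ell-2R$ steps, and return to zero in $2R$ further steps without leaving $[-R,R]$. By the ergodic theorem for finite Markov chains, this produces at least

$$
\exp\Big[\ell\Big(\ln2-\frac1{4R}-\frac1{R^2}\Big)\Big]
$$

neutral block configurations with mean square height at most $R/2+1$.

The set of all neutral configurations obeying this height bound is flip invariant. The combinations $(|\tau\rangle\pm|{-\tau}\rangle)/\sqrt2$ thus give equally many orthonormal symmetric block states.

For $L-2$ divisible by $\ell$, fill sites $2,\dots,L-1$ with such blocks. Put spins $1$ and $L$ in the Bell state that makes $X=1$. All these states have $v(\psi)\le v:=R/2+2$. Their number satisfies

$$
\liminf_{L\to\infty}\frac1L\ln N\ge\ln2-\frac1{8v}-O(v^{-2}).
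$$

Each block state is real, neutral and of definite flip parity. It is therefore the image of a product of Bell pairs under a real gate commuting with the charge and the flip. So the full states lie in the nontrivial SPT phase.

## Appendix B: Possible extensions of the model

Theorems 1, 3 and 5 do not use the Hamiltonian. Theorem 2 uses only charge conservation and a bound $g$ on the interactions involving one site. All four apply after adding van der Waals $zz$ couplings, with $g$ adjusted accordingly.

Vasseur *et al.* [4] asked about higher dimensions. Counting applies there as well, and it needs only summable correlations.

Consider $V$ spins on a $d$-dimensional cube whose side is divisible by $\ell$, where $\ell\ge8dR(2R+1)^d$ and $R\ge1$ is an integer. Suppose $N$ orthonormal neutral states satisfy

$$
\frac1V\sum_{|i-j|_\infty>R}|C_{ij}|\le\frac14 .
$$

Then

$$
N\le2^V\exp\Big(-\frac{V}{24\ell^d}\Big).
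$$

To prove this, tile the cube by boxes $A$ of side $\ell$. Neutrality gives $\langle q_A^2\rangle=-\sum_{i\in A,\,j\notin A}C_{ij}$. After summing over boxes, pairs farther apart than $R$ contribute at most $V/4$. The remaining pairs contribute at most $2dR(2R+1)^dV/\ell\le V/4$.

Now apply (6) with $f=-q_A^2/(6\ell^d)$. The second and fourth moments of $q_A$ give

$$
\mathbb E_ue^f\le1-\frac16+\frac1{24}\le e^{-1/8}.
$$

Equation (5), with $L$ replaced by $V$, yields $\Delta\ge(V/\ell^d)(1/8-1/12)$, as claimed.
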